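\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bR}{\boldsymbol{\varrho}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bt}{\boldsymbol{\vartheta}_0}

\begin{document}

\title{The LPM effect in oriented crystal beyond logarithmic accuracy:
spectra and an exact sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectra of pair creation and radiation in an oriented crystal are found
with next-to-logarithmic accuracy, to all orders in the field of the axis and
in the density of nuclei. An exact sum rule is derived for the
Landau-Pomeranchuk-Migdal (LPM) effect. The LPM suppression of the spectrum,
integrated over the initial energy $E$ with the measure $dE/E^2$, is strictly
quadratic in the scattering potential and does not depend on the field. For
pair creation this holds without the constant field approximation and at any
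small angle of incidence. The integral is calculated with all powers of the
Coulomb logarithm retained. In tungsten, axis $\langle111\rangle$, it is about
one half of the value given by the existing logarithmic theory. The new
spectra reproduce it to about 4\%.
\end{abstract}

\section{Introduction}

Multiple scattering within the formation length reduces the probabilities of
bremsstrahlung and pair creation. In an amorphous medium the energy scale of
this LPM effect is
\begin{equation}
\varepsilon_e=\frac{m^4}{16\pi Z^2\alpha^2n_aL_0},\quad
L_0=\ln(ma)+\frac12-f(Z\alpha),\quad
f(\xi)=\sum_{n=1}^\infty\frac{\xi^2}{n(n^2+\xi^2)},
\label{1}
\end{equation}
where $Z$ is the nuclear charge, $n_a$ is the density of atoms and
$a=111Z^{-1/3}/m$. This scale is in the TeV range, so the experiments
\cite{ABB,HU} dealt with soft photons (see the review \cite{BK}). The recent
work \cite{Arn} concerns still higher energies. On a crystal axis
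$\varepsilon_e$ is replaced by
$\varepsilon_0=2\pi u_1^2dn_a\varepsilon_e$, where $u_1$ is the amplitude of
thermal vibrations and $d$ is the spacing of atoms along the axis. In tungsten
$\varepsilon_0$ is a few GeV. However, the particles then also move in the
strong field of the axis.

Baier and Katkov treated the field and the scattering together
\cite{BK2,BK0,BK1} and obtained the spectra in \cite{S}. For a photon of energy
$\omega$, which gives the fraction $y$ to one particle of the pair, the LPM
effect is described by the deficit
\begin{equation}
D=\frac{dW^{coh}}{dy}+\frac{dW^{inc}}{dy}-\frac{dW}{dy}.
\label{2}
\end{equation}
Here the coherent and incoherent probabilities are the terms of zeroth and
first order in the scattering. According to \cite{S}, the ratio
$\Delta_p=D/(dW/dy)$ reaches 8\% in tungsten at T=100 K, and its analogue for
radiation reaches 6\% at T=293 K.

These results, like those of \cite{BKp,BKl}, have logarithmic accuracy. The
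scattering is represented by an oscillator potential proportional to the local
density, with a logarithm fixed by single scattering. This logarithm is only
about 3, and $D$ is at least quadratic in it. Corrections in the inverse
logarithm are known for an amorphous medium without field \cite{BK98,BK3}. The
coordinate dependence and the anisotropy of scattering near an axis were
calculated by Tikhomirov \cite{T}. We know of no calculation of the LPM effect
in a crystal that includes either of these.

Both are included below, which gives the spectrum (\ref{14}), (\ref{15}). We
then derive the sum rule (\ref{18}), which fixes the integral strength of the
LPM effect without any expansion in the field, the density or the logarithm.
It also gives the integral error of the old and of the new spectra. The model
of the crystal is that of \cite{S}: the atoms have an exponentially screened
potential and vibrate independently, their positions along the axis are
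averaged over, and scattering on atomic electrons is neglected.

\section{Spectrum of a pair created by a photon}

Let $\bR_1,\bR_2$ be the transverse coordinates of the particles and $\bt$ the
small angle between the photon momentum and the axis. We put
\[
z=\omega y(1-y),\quad \br=m(\bR_1-\bR_2),\quad \bR=y\bR_1+(1-y)\bR_2,
\]
and ${\bf p}=-i\nabla_\rho$, ${\bf P}=-i\nabla_\varrho/m$. The energy of the
pair, counted from that of the photon and multiplied by $2z/m^2$, is
\begin{align}
&H=H_0+zV,\qquad H_0={\bf p}^2+1+y(1-y){\bf P}^2,\qquad V=\Phi-iv,
\nonumber\\
&\Phi=\frac{2}{m^2}\left[U(\bR_1)-U(\bR_2)\right]+\frac2m\bt{\bf P},\qquad
v=\frac{2}{m^2d}\sum_{\rm axes}
\bigl\langle1-\cos(\delta-\langle\delta\rangle)\bigr\rangle .
\label{3}
\end{align}
Here $\delta$ is the difference of the eikonal phases $2Z\alpha K_0(b/a)$
acquired by the two particles on one atom, $b$ is the impact parameter, and
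the brackets denote the thermal average. The mean phase gives the continuous
potential $U$, and its fluctuations give the bounded function $v\ge0$. The
small term with $\langle\sin(\delta-\langle\delta\rangle)\rangle$ has the
symmetry of $U(\bR_1)-U(\bR_2)$ and may be included in $\Phi$.

We use the standard representation of the probability per unit length through
the Green function of the pair \cite{Z,BK98,BK2}:
\begin{align}
&\frac{dW}{dy}=2\alpha m^2\,{\rm Im}\,(T_1+s_2T_2),\qquad
s_2=y^2+(1-y)^2=1-s_3,\nonumber\\
&zT_1=\langle0|G-G_0|0\rangle,\qquad
zT_2=\langle0|{\bf p}(G-G_0){\bf p}|0\rangle .
\label{4}
\end{align}
Here $G=H^{-1}$, $G_0=H_0^{-1}$, the state $|0\rangle=\delta(\br)$ does not
depend on $\bR$, and the matrix elements include averaging over the transverse
cell. All probabilities are averaged over the sign of $U$. Relabelling the
particles shows that this is the symmetrization $y\leftrightarrow1-y$.

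In the rest of this section we take the constant field approximation, as in
\cite{S}. The operator ${\bf P}$ is dropped and $z\Phi=2\bk\br$ with
$\bk=z\nabla U/m^3$. The term linear in the gradient of the field is
proportional to $1-2y$ and cancels in the symmetrized spectrum.

The essential separations satisfy $\rho\ll mu_1$. For a uniform distribution
of atoms it is known \cite{M,BK98} that
\begin{equation}
\int d^2b\,(1-\cos\delta)=\frac{\pi Z^2\alpha^2}{m^2}\rho^2
\left[2L_0-\ell(\rho)\right],\qquad \ell(\rho)=\ln\frac{\rho^2}{4}+2C,
\label{5}
\end{equation}
where $C=0.577\ldots$ We write the Gaussian distribution of the nucleus as its
value at the position of the pair plus a remainder. The first part gives
Eq.(\ref{5}). The remainder vanishes at $b=0$, so in it $1-\cos\delta$ can be
replaced by $\delta^2/2$ with $\delta$ linear in $\br$. The subtraction of the
mean phase adds $-\langle\delta\rangle^2/2$. Measuring ${\bf b}$ and $\bR$ in
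units of $\sqrt2u_1$, we obtain
\begin{equation}
v=v_0\rho^2\left[A(X)-e^{-X}\ell(\rho)+B(X)\cos2\varphi\right],\qquad
v_0=\frac1{8L_0\varepsilon_0},\quad X=\varrho^2,
\label{6}
\end{equation}
where
\begin{align}
&A=2L_0e^{-X}+\int\frac{d^2b}{\pi}
\left[e^{-(\bR-{\bf b})^2}-e^{-X}\right]q^2-\bar q^{\,2},\nonumber\\
&B=\int\frac{d^2b}{\pi}e^{-(\bR-{\bf b})^2}q^2\cos2\varphi_b-\bar q^{\,2}.
\label{7}
\end{align}
The azimuths $\varphi$ and $\varphi_b$ of $\br$ and ${\bf b}$ are counted from
$\bR$, and the integral over $\varphi_b$ is taken first. The normalized
momentum transfer and its thermal average are
\begin{align}
&{\bf q}=\frac{\bf b}{b}\sqrt{2\zeta}\,K_1(\sqrt{2\zeta}\,b)
={\bf b}\int_0^\infty e^{-\tau b^2-\zeta/2\tau}d\tau,\qquad
\zeta=\frac{u_1^2}{a^2},\nonumber\\
&\bar{\bf q}=\bR\int_0^1e^{-tX-\zeta(1-t)/2t}dt .
\label{8}
\end{align}
The corrections to Eq.(\ref{6}) are of relative order $(\rho/mu_1)^2$. The
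functions $A$ and $B$ describe, in coordinate space, the features of
scattering studied in \cite{T}. By Parseval's formula,
\begin{equation}
\int_0^\infty A\,dX=2(L_0-h),\qquad
2h=\int_0^\infty\bar q^{\,2}dX=\int_0^\infty\frac{te^{-\zeta t}dt}{(1+t)^2},
\label{9}
\end{equation}
where $h$ is the crystal correction used in \cite{BKS,S}. The logarithmic
theory \cite{S} corresponds to
\begin{equation}
v_{\log}=v_0\rho^2\Lambda_pe^{-X},\qquad
\Lambda_p=2\left(L_0-h-\frac1{42}\right).
\label{10}
\end{equation}
We omit here the interpolating term of \cite{S}, which changes $\Lambda_p$ by
about 0.3\% at the maximum of the effect, $\kappa\simeq1/6$.

Following the method used at zero field in \cite{M,BK98}, we split
$v=v_c+w$:
\begin{align}
&zv_c=\frac{\nu^2\rho^2}{4},\qquad \nu^2=4zv_0\left(A-\ell_ce^{-X}\right),
\nonumber\\
&w=v_0\rho^2\left[(\ell_c-\ell)e^{-X}+B\cos2\varphi\right].
\label{11}
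\end{align}
The oscillator potential $v_c$ equals the azimuthal average of $v$ at the
point where $\ell=\ell_c$, so it is non-negative. It is shown in Sec.4 that
the best choice is $\ell_c=3/2$, that is $\rho\simeq2.4$. We treat $v_c$ and
the field exactly and $w$ to first order:
\begin{equation}
G\simeq G_c+izG_cwG_c,\qquad T_j\simeq T_j^c+T_j^w,\qquad
G_c=\int d\tau\,e^{-\tau H_c}.
\label{12}
\end{equation}
Here $H_c={\bf p}^2+1+2\bk\br+\Omega^2\rho^2/4$ and
$\Omega=\nu e^{-i\pi/4}$. The integrals over $\tau$ run from 0 to $\infty$
along the ray $\arg\tau=\pi/4$. The shift of $\br$ by $4\bk/\Omega^2$ in the
oscillator kernel gives
\begin{align}
&\langle\br|e^{-\tau H_c}|\br'\rangle=N\exp\left[-\frac\Omega4
(\rho^2+\rho'^2)\coth\Omega\tau+c\,\br\br'-t\,\bk(\br+\br')\right],
\label{13}\\
&c=\frac{\Omega}{2\sinh\Omega\tau},\quad
t=\frac2\Omega\tanh\frac{\Omega\tau}2,\quad
N=\frac c{2\pi}\exp\left[-\tau+\frac{4\kappa^2}{\Omega^2}(\tau-t)\right].
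\nonumber
\end{align}
With $N_0=e^{-\tau}/4\pi\tau$ we have at given $X$
\begin{equation}
zT_1^c=\int d\tau\,(N-N_0),\qquad
zT_2^c=\int d\tau\left[N(2c+\kappa^2t^2)-\frac{N_0}\tau\right].
\label{14}
\end{equation}
For $v_c=v_{\log}$ this is the spectrum of \cite{S}.

The term with $w$ contains two kernels (\ref{13}), with times $\tau_1$ and
$\tau_2$. Their product at $\br'=0$ is
$N_1N_2\exp(-\gamma\rho^2-\eta\rho_\parallel)$, where $\rho_\parallel$ is the
component along $\bk$ and
\[
\gamma=\frac\Omega4(\coth\Omega\tau_1+\coth\Omega\tau_2),\qquad
\eta=(t_1+t_2)\kappa .
\]
The operators ${\bf p}$ in $T_2$ give the factor
$(c_1\br-t_1\bk)(c_2\br-t_2\bk)$. The basic integral is the logarithmic
potential of a Gaussian distribution,
\[
\int d^2\rho\,\ell(\rho)e^{-\gamma\rho^2-\eta\rho_\parallel}
=\frac\pi\gamma e^Y\left[C-\ln4\gamma+{\rm Ein}\,Y\right],\qquad
Y=\frac{\eta^2}{4\gamma},
\]
where ${\rm Ein}\,Y=\int_0^Y(1-e^{-x})dx/x$. The powers of $\br$ are generated
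by differentiation in $\gamma$ and $\eta$. As a result,
\begin{align}
&T_1^w=i\int d\tau_1d\tau_2\,N_1N_2\,{\cal Z},\nonumber\\
&T_2^w=i\int d\tau_1d\tau_2\,N_1N_2\left[-c_1c_2\partial_\gamma
+(c_1t_2+c_2t_1)\kappa\,\partial_\eta+t_1t_2\kappa^2\right]{\cal Z},
\label{15}\\
&{\cal Z}=\frac{\pi v_0e^Y}{\gamma^2}\Bigl\{e^{-X}\bigl[(1+Y)
(\ell_c-C+\ln4\gamma-{\rm Ein}\,Y)-2+e^{-Y}\bigr]+BY\Bigr\}.\nonumber
\end{align}
The averaging over the cell is the operation
$(\varepsilon_0/\varepsilon_e)\int dX$.

Eqs.(\ref{4}), (\ref{14}) and (\ref{15}) give the spectrum with
next-to-logarithmic accuracy at arbitrary $\kappa$ and $\nu$. The neglected
terms are quadratic in $w$. Hence the incoherent probability is contained here
completely, and no interpolation of the logarithm is needed. At $z\to0$ one
finds
\begin{equation}
{\rm Im}\,T_1=\frac{v_0}{6\pi}\left(A-\frac{e^{-X}}3\right),\qquad
{\rm Im}\,T_2=\frac{v_0}{3\pi}\left(A+\frac{e^{-X}}6\right).
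\label{16}
\end{equation}
Integration over $X$ and $y$ then gives the known cross section
$(28Z^2\alpha^3/9m^2)(L_0-h-1/42)$ \cite{BK0}.

\section{Sum rule for the LPM effect}

We return to the general operator (\ref{3}). We introduce the wave functions
of the virtual pair and a quadratic form:
\begin{equation}
\phi_1=\frac{K_0(\rho)}{2\pi},\qquad \phi_2=-\nabla\phi_1,\qquad
Q_j[v]=(v\phi_j,G_0v\phi_j).
\label{17}
\end{equation}
The product $(\,,)$ is the integral over $\br$, averaged over $\bR$ and summed
over vector components, without complex conjugation. We shall show that at
fixed $y$
\begin{equation}
S\equiv\int_0^\infty D\,\frac{dz}{z^2}
=\pi\alpha m^2\left(Q_1[v]+s_2Q_2[v]\right).
\label{18}
\end{equation}
We call $S$ the weight of the LPM effect. The right-hand side is positive and
contains neither $U$ nor $\bt$.

The derivation rests on the fact that the energy enters $H$ only as a coupling
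constant. It requires that $v\ge0$ and that the potentials in $V$ be bounded
by ${\rm const}\cdot(\rho+\rho^2)$. So it also applies in the constant field
approximation, separately at each $\bR$, and to the potentials $v_c$ and
$v_{\log}$.

The identity $G-G_0=-zG_0VG_0+z^2G_0VGVG_0$ gives
\begin{equation}
T_j(z)=T_j(0)+zg_j(z),\qquad g_j=(\chi_j,G\chi_j),\qquad \chi_j=V\phi_j .
\label{19}
\end{equation}
Since ${\bf P}\phi_j=0$, the function $\chi_j$ does not depend on $\bt$. It is
bounded and decreases exponentially with $\rho$. We omit the index $j$ and
continue $g$ to $z=re^{i\beta}$, $0<\beta<\pi$.

Let $H\psi=u$ and $\|\psi\|_\pm=\|H_0^{\pm1/2}\psi\|$. The imaginary part of
$e^{-i\beta}\langle\psi|H|\psi\rangle$ gives
\begin{equation}
\sin\beta\,\|\psi\|_+^2+r\langle\psi|v|\psi\rangle\le|\langle\psi|u\rangle|,
\qquad\mbox{so that}\quad
\|Gu\|\le\frac{\|u\|_-}{\sin\beta}\le\frac{\|u\|}{\sin\beta}.
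\label{20}
\end{equation}
The same inequality holds for the adjoint operator. Thus $G$ exists and $g$ is
analytic in the upper half-plane. At small $r$ the identity
\begin{equation}
G\chi=G_0\chi-zGVG_0\chi
\label{21}
\end{equation}
and Eq.(\ref{20}) give $g(z)=g(0)+O(r/\sin\beta)$.

At large $r$ we split $\phi=\phi'+\phi''$ by a smooth cutoff, so that
$\phi'=0$ for $\rho>\rho_0$ and $\phi''=0$ for $\rho<\rho_0/2$. Then
\[
G\chi=GV\phi'+\frac1z\left(\phi''-GH_0\phi''\right).
\]
The function $V\phi'$ is bounded and confined to a disc of radius $\rho_0$.
Its norm is $O(\rho_0)$ and its Fourier transform is $O(\rho_0^2)$. Treating
the momenta below and above $1/\rho_0$ separately, we get
$\|V\phi'\|_-^2=O(\rho_0^4|\ln\rho_0|)=O(\rho_0^3)$. Also
$\|H_0\phi''\|_-=\|\phi''\|_+=O(1/\rho_0)$. The choice
$\rho_0\propto r^{-2/5}$ gives
\begin{equation}
\|G\chi\|\le{\rm const}\cdot r^{-3/5}/\sin\beta ,
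\label{22}
\end{equation}
and therefore $g\to0$.

We also need the derivative of $g$ under the change $v\to v+\theta w$, taken
at $\theta=0$:
\begin{equation}
\dot g=-i(w\phi,G\chi)-i(G^T\chi,w\phi)+iz(G^T\chi,wG\chi).
\label{23}
\end{equation}
The transposed operator $G^T$ differs from $G$ by the sign of $\bt$. Let $w$
obey the same bound as the other potentials, and let
$|w|\le{\rm const}\cdot(1+v)$. The first two terms are estimated in the same
way as $g$. The last term is bounded by a sum of the quantities
${\rm const}\cdot r(\|\psi\|^2+\langle\psi|v|\psi\rangle)$ with $\psi=G\chi$
and $\psi=G^T\chi$. By Eqs.(\ref{20})--(\ref{22}) these are
$O(r/\sin^2\beta)$ at small $r$ and $O(r^{-1/5}/\sin^2\beta)$ at large $r$.

At $z=ir$, complex conjugation changes the sign of $U$ in $H$ and nothing
else, and it transforms $\chi[U]$ into $-\chi[-U]$. After averaging over the
sign of $U$, both $g$ and $\dot g$ are therefore real on the imaginary axis.
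Let ${\cal F}$ be either of them. We integrate ${\cal F}dz/z$ around the
sector $\beta<\arg z<\pi/2$. The large arc gives nothing, the imaginary axis
gives a real contribution, and the small arc gives
\begin{equation}
\int_0^\infty{\rm Im}\,{\cal F}(re^{i\beta})\frac{dr}r
=\left(\frac\pi2-\beta\right){\cal F}(0).
\label{24}
\end{equation}
Integrals over real $z$ are understood as the usual causal limit
$\beta\to+0$. This limit is the ordinary integral whenever the boundary value
is absolutely integrable. Indeed, since
$|{\cal F}|\le{\rm const}/\sin^2\beta$, the function ${\rm Im}\,{\cal F}$ is
the Poisson integral of its boundary value in the strip
$0<{\rm Im}\ln z<\pi/2$.

The mixed term in $g(0)$ is odd in $U$, so after the averaging
$g_j(0)=Q_j[\Phi]-Q_j[v]$. Put $Q=Q_1+s_2Q_2$. Eqs.(\ref{4}), (\ref{19}) and
(\ref{24}) give
\begin{equation}
\int_0^\infty\left[\frac{dW}{dy}(z)-\frac{dW}{dy}(0)\right]\frac{dz}{z^2}
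=\pi\alpha m^2\left(Q[\Phi]-Q[v]\right).
\label{25}
\end{equation}
For $dW^{coh}$ we set $v=0$, and the right-hand side becomes
$\pi\alpha m^2Q[\Phi]$. For $dW^{inc}$ we use $\dot g$ at zero scattering
potential, with $w$ equal to the bounded function $v$ of Eq.(\ref{3}). Then
the right-hand side vanishes, because $Q[\theta v]$ is quadratic in $\theta$.
The values at $z=0$ cancel in the combination (\ref{2}), and Eq.(\ref{18})
follows.

The same argument applies to the approximation (\ref{12}), in which
$g[v]$ is replaced by $g[v_c]+\dot g[v_c]$. This replaces $Q[v_c+w]$ by its
terms of zeroth and first order in $w$. Hence the weight of the spectrum
(\ref{14}), (\ref{15}) is
\begin{equation}
S_{appr}=S-\pi\alpha m^2Q[w].
\label{26}
\end{equation}

Some limiting cases are known. At $v=0$, Eq.(\ref{25}) is the dispersion
relation between pair creation and the refractive index in a field
\cite{Toll}. For $v_{\log}$ in a constant field, the vanishing of the
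incoherent integral is, after integration by parts, Eq.(A.9) of \cite{BK1}.
That equation covers the one case needed below in which
$|w|\le{\rm const}\cdot(1+v)$ fails, so Eq.(\ref{18}) holds for the
logarithmic theory too. A different sum rule, for the total classical
radiation at multiple scattering, is due to Bell \cite{Bell}.

\section{Magnitude of the LPM effect}

We now calculate $Q_j$ for the potential (\ref{6}). With the same power
accuracy, ${\bf P}^2$ can be dropped from $G_0$. On functions with angular
momentum $l$ the operator $H_0$ becomes the radial operator ${\cal L}_l$, for
which
\begin{align*}
&{\cal L}_l\,\rho^nK_0=2n\rho^{n-1}K_1+(l^2-n^2)\rho^{n-2}K_0,\\
&{\cal L}_l\,\rho^nK_1=2n\rho^{n-1}K_0+\left(l^2-(n-1)^2\right)\rho^{n-2}K_1 .
\end{align*}
It follows that, up to terms of order $(n-2)^2$,
\begin{align}
2(n+1){\cal L}_0^{-1}\rho^nK_0&=\rho^{n+1}K_1+\frac n2\rho^nK_0
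+\frac{n^3\left[\rho^{n-1}K_1+(n-2)K_0\right]}{4(n-1)},\nonumber\\
2(n+1){\cal L}_1^{-1}\rho^nK_1&=\rho^{n+1}K_0+\frac{n+2}2\rho^nK_1
+\frac{n(n^2-4)}{4(n-1)}\rho^{n-1}K_0 .
\label{27}
\end{align}
The homogeneous term $(n-2)K_0$ cancels the logarithm at $\rho=0$. We use the
standard integrals
\begin{align*}
&J(s)=\int_0^\infty\rho^{s-1}K_0^2d\rho=\frac{2^{s-3}\Gamma^4(s/2)}{\Gamma(s)},
\qquad J(s+2)=\frac{s^3J(s)}{4(s+1)},\\
&\int_0^\infty\rho^sK_0K_1d\rho=\frac s2J(s),\qquad
\int_0^\infty\rho^{s-1}K_1^2d\rho=\frac{sJ(s)}{s-2}.
\end{align*}
For $\mu_j=2\pi(\rho^{n'}\phi_j,G_0\rho^n\phi_j)$ and $s=n+n'$ they give, with
the same accuracy in $n-2$,
\begin{align}
&\mu_1=\frac{J(s)}{16(n+1)}\left[\frac{(s+n+2)s^3}{s+1}
+\frac{n^3(s+2n-4)}{n-1}\right],\nonumber\\
&\mu_2=\frac{J(s)}{16(n+1)}\left[\frac{(s+2)(s+n+2)s^2}{s+1}
+\frac{sn(n^2-4)}{n-1}\right].
\label{28}
\end{align}
The two factors $\ell(\rho)$ are generated by the operators
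$2\partial_n-\ln4+2C$ and $2\partial_{n'}-\ln4+2C$ at $n=n'=2$. Only the first
derivative in $n$ occurs, so Eq.(\ref{28}) is sufficient. At $s=4$ one has
$J=1/3$, $2(\ln J)'-\ln4+2C=1/3$ and $(\ln J)''=13/36$.

The term with $B$ does not interfere with the isotropic terms. For $j=1$ it
produces $l=2$ with the weight 1/2. For $j=2$ it produces $l=1$ and $l=3$ with
the weights 1/4. Since ${\cal L}_2^{-1}\rho^2K_0=\rho^3K_1/6$ and
${\cal L}_3^{-1}\rho^2K_1=\rho^3K_0/6$, the radial integrals for $l=2,3$ both
equal 8/15, while that for $l=1$ equals 16/15. Collecting the terms, we find
\begin{align}
&S=\frac{\alpha m^2}{128L_0^2\varepsilon_0\varepsilon_e}
\int_0^\infty(M_1+s_2M_2)\,dX,\nonumber\\
&M_1=\frac{14}{15}\left(A^2-\frac{311}{105}Ae^{-X}
+\frac{1249}{450}e^{-2X}\right)+\frac4{15}B^2,\nonumber\\
&M_2=\frac{16}{15}\left(A^2-\frac{91}{30}Ae^{-X}
+\frac{5191}{1800}e^{-2X}\right)+\frac25B^2 .
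\label{29}
\end{align}
There are no further terms in $1/L_0$.

In the logarithmic theory only the terms with $A^2$ remain, with
$A=\Lambda_pe^{-X}$:
\begin{equation}
S_{\log}=\frac{\alpha m^2(7+8s_2)}{480\,\varepsilon_0\varepsilon_e}
\left(\frac{\Lambda_p}{2L_0}\right)^2 .
\label{30}
\end{equation}
This value can be checked without the dispersion relation. The coefficient of
$\Omega^4$ in $zT_j^c$ is $\int d\tau\,e^{-\tau+x/3}p_j/4\pi$, where
$x=\kappa^2\tau^3$ and
\[
p_1=\tau^3\left(\frac7{360}+\frac x{112}+\frac{x^2}{1800}\right),\quad
p_2=\tau^2\left(\frac1{15}+\frac{43x}{504}+\frac{379x^2}{25200}
+\frac{x^3}{1800}\right).
\]
Reducing the Airy integrals by parts, we obtain the term of the local deficit
that is quadratic in the density:
\begin{align}
&D^{(2)}=\frac{\sqrt3\,\alpha m^2\nu^4\lambda^2}{89600\pi z\kappa}
(s_2F_2-s_3F_3),\qquad \lambda=\frac2{3\kappa},\nonumber\\
&F_2=(126\lambda^2-580)\lambda K_{2/3}(\lambda)
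+(90\lambda^2-280)K_{1/3}(\lambda),\nonumber\\
&F_3=(264-63\lambda^2)\lambda K_{2/3}(\lambda)
-(24+3\lambda^2)K_{1/3}(\lambda).
\label{31}
\end{align}
The integrals of $\lambda^2F_2$ and $\lambda^2F_3$ over $\lambda$ are
$2\pi/\sqrt3$ times $5600/3$ and $-7840/9$ respectively. Therefore
\[
\int_0^\infty D^{(2)}\frac{dz}{z^2}
=\alpha m^2\left(\frac{\nu^2}z\right)^2\frac{15s_2+7s_3}{240}.
\]
The field has dropped out, and the averaging over the cell gives
Eq.(\ref{30}). The function $F_2$ printed in \cite{S} exceeds ours by
$840(10\lambda K_{2/3}-3\lambda^2K_{1/3})$. After multiplication by
$\lambda^2$ this difference is the total derivative
$2520\,d(\lambda^4K_{2/3})/d\lambda$, so it does not affect the check.

Thus $D^{(2)}$ carries the whole weight, and the higher orders only
redistribute it. Let $\varepsilon_m$ be the value of $z$ at which the maximum
of $\kappa$ over the cell equals 1. The ratio of $D^{(2)}$ to the low-energy
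probability is $\varepsilon_m/\varepsilon_0$ times a function of
$z/\varepsilon_m$. This suggests that the height of the maximum is linear in
$\varepsilon_m/\varepsilon_0$, whereas the rough estimate in \cite{S} is
quadratic. The maxima computed in \cite{S} support the linear law. They are
8.35\%, 6.6\% and 2.04\% when the parameter
$\varepsilon_m\Lambda_p/8L_0\varepsilon_0$ equals 0.54, 0.43 and 1/7, which
gives the nearly constant ratios 0.15, 0.15 and 0.14.

Let us compare Eqs.(\ref{29}) and (\ref{30}). The two expressions in
parentheses in Eq.(\ref{29}) almost coincide, so the ratio depends very weakly
on $y$. At $s_2=1$ it is
\begin{equation}
R_p=\frac S{S_{\log}}=\frac{(\Lambda-3/2)^2+7/12+\Sigma}{\Lambda_p^2},
\label{32}
\end{equation}
where
\[
\Lambda=2\int_0^\infty Ae^{-X}dX,\qquad
\Sigma=2\int_0^\infty\left[(A-\Lambda e^{-X})^2+\frac{B^2}3\right]dX .
\]
From Eqs.(\ref{7}) and (\ref{8}) we have
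\begin{align}
&\Lambda=2L_0-h_1-h_2,\qquad
h_1=2\int_0^\infty tK_1^2(t)\left(1-e^{-t^2/4\zeta}\right)dt,\nonumber\\
&h_2=2\int_0^1\!\!\int_0^1\frac{dt\,dt'}{(1+t+t')^2}
\exp\left[\zeta\left(1-\frac1{2t}-\frac1{2t'}\right)\right].
\label{33}
\end{align}
The values are given in Table 1. There $h_1$ is found from the series for
$K_1$, and $h_2$ by expanding the denominator about the mean value of $t+t'$.

The term $\Sigma$ contains no large logarithm. At $\zeta\to0$
\begin{align*}
&A-\Lambda e^{-X}=e^{-X}\left[{\rm Ei}(X)-\ln\frac{9X}8-C\right]
-\frac{(1-e^{-X})^2}X,\\
&B=e^{-X}\left(\frac{1-e^{-X}}X-1\right),
\end{align*}
which gives $\Sigma=0.10$. Such a value raises $R_p$ by about 0.003 or less.
We have not evaluated $\Sigma$ at finite $\zeta$, and it is omitted in Table 1.

One finds $R_p=0.47$ for tungsten at T=100 K and $R_p=0.52$ at T=293 K. The
reduction has two causes. The LPM effect is formed at larger separations
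$\rho$ than single scattering, which gives the shift 3/2 in Eq.(\ref{32}). It
is also formed closer to the axis, where the logarithm is smaller, so that
$\Lambda<\Lambda_p$.

The error (\ref{26}) of the new spectrum follows from Eq.(\ref{29}) with $A$
replaced by $\ell_ce^{-X}$. At $s_2=1$
\begin{equation}
\epsilon\equiv\frac{S-S_{appr}}S
=\frac{(\ell_c-3/2)^2+7/12+\frac23\int B^2dX}{(\Lambda-3/2)^2+7/12+\Sigma}.
\label{34}
\end{equation}
It is smallest at $\ell_c=3/2$, where it is 2--4\% for the crystals of
Table 1. For the same crystals $S_{\log}$ exceeds $S$ by a factor of 1.7--2.1.

\section{Radiation from high-energy electron}

For radiation we keep the assumptions of \cite{S}: a constant field, a thin
target and a uniform distribution of electrons over the cell. Let
$\varepsilon$ be the electron energy and $y_r=\omega/\varepsilon$. The
crossing of Eq.(\ref{4}) gives the spectral intensity
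\begin{equation}
\frac{dI}{d\omega}=2\alpha m^2\,{\rm Im}\,(y_r^2T_1+r_2T_2),\quad
r_2=1+(1-y_r)^2,\quad z=\varepsilon\frac{1-y_r}{y_r}.
\label{35}
\end{equation}
The functions $T_j(z)$ are the same as before, so Eqs.(\ref{14}) and
(\ref{15}) give this spectrum with next-to-logarithmic accuracy.

The derivation in Sec.3 holds for each $j$ separately. For
$D_r=d(I^{coh}+I^{inc}-I)/d\omega$ at fixed $y_r$ it gives
\begin{equation}
S_r(y_r)=\int_0^\infty D_r\frac{dz}{z^2}
=\frac{\alpha m^2}{128L_0^2\varepsilon_0\varepsilon_e}
\int_0^\infty(y_r^2M_1+r_2M_2)\,dX .
\label{36}
\end{equation}
At the hard end of the spectrum, the ratio $R_r$ of this weight to the
logarithmic one is given by Eq.(\ref{32}) with $\Lambda_p$ replaced by
$\Lambda_r=2(L_0-h+1/18)$, the value adopted in \cite{S}. For tungsten at
T=293 K we find $R_r=0.50$.

The sum rule also fixes the LPM correction to the total intensity at low
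energy. At fixed $\varepsilon$ one has
$|d\omega|=\varepsilon^2dz/(z+\varepsilon)^2$. So for
$\varepsilon\ll\varepsilon_m,\varepsilon_0$ the leading term is
\begin{equation}
I^{coh}+I^{inc}-I=\varepsilon^2S_r(0).
\label{37}
\end{equation}
For an amorphous medium without field this term is known, together with its
corrections in the inverse logarithm \cite{BK3}. It corresponds to the
isotropic part of $M_2$. With logarithmic accuracy Eq.(\ref{37}) equals
$\alpha m^2\varepsilon^2(\Lambda_r/2L_0)^2/30\varepsilon_0\varepsilon_e$. This
agrees with the first term of Eq.(17) in \cite{BK1}, which was obtained by
averaging the field-free formula. The sum rule explains why that is
legitimate, although the field strongly affects the soft photons that produce
the correction.

\section{Conclusion}

The spectra of pair creation and radiation in an oriented crystal have been
found one order beyond the logarithmic approximation. They include the Coulomb
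tail of the scattering, its dependence on the distance from the axis and its
anisotropy.

The weight of the LPM effect obeys the exact relation (\ref{18}). The field of
the axis moves the effect from one energy to another but leaves its weight
unchanged. For pair creation the same is true of the nonuniformity of the
field and of a small tilt of the crystal. By Eq.(\ref{25}), the weight can be
obtained from the full spectrum and the Born term $Q[\Phi]$, without
separating the coherent and incoherent parts at each energy. In tungsten it is
about half of that implied by the logarithmic theory, which should be allowed
for in planning a measurement.

These numbers refer to the weight. We have not integrated Eqs.(\ref{14}) and
(\ref{15}) numerically, and we give no new values for the heights of the
maxima. The shape of the deficit also changes, so the heights of 8\% and 6\%
need not scale exactly as $R_p$ and $R_r$. Likewise, Eq.(\ref{34}) is an
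integral error and not a bound at each energy. Eq.(\ref{29}) neglects powers
of $(\rho/mu_1)^2$, which at $\rho\simeq2.4$ is about 0.08 for cold tungsten
and smaller in the other cases. Finally, the averaging along the axis requires
the formation length $2z/m^2$ to exceed $d$, that is $z>0.2$ GeV in tungsten.
The value at $z=0$ in Eq.(\ref{25}) therefore means the low-energy plateau
(\ref{16}).

\begin{table}[ht]
\begin{center}
{\sc Table 1}~ Parameters and the weight of the LPM effect for tungsten, axis
$\langle111\rangle$, and germanium, axis $\langle110\rangle$. The values of
$h$ are taken from \cite{S}, and $\zeta$ follows from Eq.(\ref{9});
$L_0=3.493$ for W and 3.992 for Ge. The terms $\Sigma$ and $\int B^2dX$ are
omitted.

\medskip
\begin{tabular}{*{11}{|c}|}
\hline
Crystal&T(K)&$h$&$\zeta$&$h_1$&$h_2$&$\Lambda$&$\Lambda_p$&$R_p$&$R_r$&
$\epsilon$(\%)\\
\hline W&293&0.348&0.240&0.76&0.28&5.95&6.24&0.52&0.50&2.9\\
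\hline W&100&0.612&0.099&1.27&0.38&5.34&5.71&0.47&0.44&3.8\\
\hline Ge&293&0.235&0.397&0.54&0.22&7.23&7.47&0.60&0.57&1.7\\
\hline Ge&100&0.459&0.160&0.97&0.33&6.68&7.02&0.56&0.53&2.1\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}
\bibitem{ABB} P. L. Anthony {\em et al}, Phys. Rev. {\bf D 56} (1997) 1373.
\bibitem{HU} H. D. Hansen {\em et al}, Phys. Rev. {\bf D 69} (2004) 032001.
\bibitem{BK} V. N. Baier and V. M. Katkov, Phys. Rep. {\bf 409} (2005) 261.
\bibitem{Arn} P. Arnold, J. Bautista, O. Elgedawy and S. Iqbal,
arXiv:2604.18685; arXiv:2605.03002.
\bibitem{BK2} V. N. Baier and V. M. Katkov, Phys. Lett. {\bf A 286} (2001) 299.
\bibitem{BK0} V. N. Baier and V. M. Katkov, Phys. Lett. {\bf A 346} (2005) 359;
hep-ph/0503005.
\bibitem{BK1} V. N. Baier and V. M. Katkov, Phys. Lett. {\bf A 353} (2006) 91;
hep-ph/0512002.
\bibitem{S} V. N. Baier and V. M. Katkov, {\em Opportunity to study the LPM
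effect in oriented crystal at GeV energy}, arXiv:0711.3670.
\bibitem{BKp} V. N. Baier and V. M. Katkov, arXiv:0709.1753.
\bibitem{BKl} V. N. Baier and V. M. Katkov, arXiv:0901.3951.
\bibitem{BK98} V. N. Baier and V. M. Katkov, Phys. Rev. {\bf D 57} (1998) 3146;
hep-ph/9709214.
\bibitem{BK3} V. N. Baier and V. M. Katkov, Phys. Lett. {\bf A 327} (2004) 202;
hep-ph/0403132.
\bibitem{T} V. V. Tikhomirov, {\em Relativistic particle incoherent scattering
in oriented crystals}, arXiv:2004.06020.
\bibitem{Z} B. G. Zakharov, JETP Lett. {\bf 63} (1996) 952.
\bibitem{M} G. Moli\`ere, Z. Naturforsch. {\bf 2a} (1947) 133;
{\bf 3a} (1948) 78.
\bibitem{BKS} V. N. Baier, V. M. Katkov and V. M. Strakhovenko,
{\em Electromagnetic Processes at High Energies in Oriented Single Crystals}
(World Scientific, Singapore, 1998).
\bibitem{Toll} J. S. Toll, Ph.D. thesis, Princeton University, 1952.
\bibitem{Bell} J. S. Bell, Nucl. Phys. {\bf 8} (1958) 613.
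\end{thebibliography}
\end{document}
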